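\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Nm}{N}

\newcommand{\OO}{\mathcal{O}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{lemma}{section}

\begin{document}

\title[Lines on diagonal surfaces]
{A short proof of the Jahnel--Loughran criterion for lines on diagonal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Jahnel and Loughran determined the number fields $k$ and degrees $d$
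	for which all diagonal surfaces of degree $d$ over $k$ satisfy the Hasse
	principle for lines. We give a short proof of their theorem. One direction
	comes from a character sum and a triangle in the complete graph on four
	vertices. The other comes from a Herbrand quotient and a single family of
	counter-examples.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction} \label{sec:intro}

A surface $S \subset \PP^3$ over a number field $k$ \emph{fails the Hasse principle
for lines} if it contains a line over $k_v$ for each place $v$ of $k$, but none
over $k$ itself. Otherwise it \emph{satisfies} this principle.

The search for rational linear spaces on varieties goes back at least to
Birch \cite{Bir57}, who found them on varieties cut out by forms of odd degree in
sufficiently many variables. For surfaces there can be a real gap between the local and
global problems: Jahnel and Loughran \cite{JL15} constructed cubic surfaces which fail
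the Hasse principle for lines. They went on in \cite{JL16} to treat the diagonal surfaces
\begin{equation} \label{eqn:diagonal}
	a_0x_0^d + a_1x_1^d + a_2x_2^d + a_3x_3^d = 0, \qquad a_0,\ldots,a_3 \in k^*.
\end{equation}
The purpose of this note is to give a simpler proof of their main result
\cite[Thm.~1.1]{JL16}, which is the following.

\begin{theorem}[Jahnel--Loughran] \label{thm:main}
	Let $k$ be a number field and $d \geq 3$ an integer. The Hasse principle for lines
	holds for all the surfaces \eqref{eqn:diagonal} over $k$ if and only if both of the
	following conditions are met.
	\begin{enumerate}
		\item $\HH^1(k(\mu_d)/k,\mu_d) = 0$.
		\item Either $d$ is odd or $-1 \notin k^{*d}$.
	\end{enumerate}
\end{theorem}

For the sufficiency of these conditions, the proof in \cite{JL16} shows that over
$k(\mu_d)$ the Galois group of the lines of a counter-example must be $(\ZZ/2\ZZ)^2$.
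It then computes the Galois action on the lines of the generic diagonal surface, and
locates this group inside the generic one. We need neither step. Instead we attach the
number $-a_i/a_j$ to the edge from $i$ to $j$ in the complete graph on $\{0,1,2,3\}$.
The product around any triangle is $-1$, and for a counter-example satisfying $(1)$
a character sum shows that one such product is a $d$th power.

For the necessity, the proof in \cite{JL16} starts from the computation of the groups
$\HH^i(k(\mu_{p^n})/k,\mu_{p^n})$ which underlies the Grunwald--Wang theorem,
and its special case requires a separate construction. We never compute these groups,
and the special case does not appear. A norm argument shows that if $(1)$ fails, then
some element of $k^* \setminus k^{*d}$ becomes a $d$th power in $k(\mu_Q)$
for a single prime power $Q$. One family of surfaces then supplies all the
counter-examples. Beyond Kummer theory and Hensel's lemma, we use only the Chebotarev
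density theorem and the formula for $\HH^1$ of a cyclic group.

We keep several ideas from \cite{JL16}: the reading of $(1)$ in terms of $d$th powers,
the passage to $k(\mu_d)$, the isolation of one prime divisor of $d$, the shape of the
counter-examples, and the use of a completely split prime to deal with the bad places.
No result of that paper is assumed. Lemma~\ref{lem:three} belongs to the theory of finite
sets containing a $d$th power residue modulo almost every prime, and we claim no novelty
for it. See Fried \cite{Fri69} for squares, Schinzel and Ska\l{}ba \cite{SS03} for
a general criterion, and Farhangi and Magner \cite[Thm.~2]{FM23} for three rational
numbers. It can also be deduced from Scorza's theorem \cite{Sco26} on groups covered by
three proper subgroups. Our proof uses the familiar device of expressing a covering as
the vanishing of a product (cf.~\cite{NPT21}).

\subsection{Examples}
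The next two surfaces show how each condition enters. Both can be checked
with the criterion \eqref{eqn:criterion} below.

\subsubsection{Failure of the first condition}
Over $\QQ$, the number $-27 = (\sqrt{-3})^6$ is not a sixth power, although it becomes
one in $\QQ(\mu_3)$. Consider
$$x_0^6 + 27x_1^6 - 19^2x_2^6 - 27\cdot 19^2x_3^6 = 0.$$
If $p \equiv 1 \bmod 3$, then $-27 \in \QQ_p^{*6}$. Over every other completion
$19$ is a cube, so that $19^2$ is a sixth power. Thus there are lines everywhere locally.
There is no rational line, as none of $-27$, $19^2$ and $27 \cdot 19^2$ lies in $\QQ^{*6}$.
Pairs such as $\{-27, 19^2\}$ already occur in \cite[Cor.~4]{SS03}.

\subsubsection{Failure of the second condition}
Over $k = \QQ(\mu_8)$ we have $-1 \in k^{*4}$. The surface
$$x_0^4 - 13^2x_1^4 - 17^2x_2^4 + 221^2x_3^4 = 0$$
has lines everywhere locally, by the classical fact that one of $13$, $17$ and $221$ is
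a square in each completion of $\QQ$. It has no line over $k$, because $13$ and $17$
are unramified in $k$.

\subsection*{Notation}
Throughout, $k$ is a number field, $d \geq 3$ and $K = k(\mu_d)$. For a prime power
$Q > 1$, we write $Q \parallel d$ if $Q \mid d$ and $\gcd(Q,d/Q) = 1$. The group of $n$th
roots of unity in a field $F$ is $\mu_n(F)$, and $\HH^1(L/k,M)$ stands for
$\HH^1(\Gal(L/k),M)$. ``Almost all'' means all but finitely many.

\section{Generalities}

\subsection{A cohomological reduction}
Let $L/k$ be a finite Galois extension. Hilbert's Theorem 90, applied to the sequence
$1 \to \mu_d(L) \to L^* \to L^{*d} \to 1$, gives
\begin{equation} \label{eqn:kernel}
	(k^* \cap L^{*d})/k^{*d} \cong \HH^1(L/k,\mu_d(L))
	= \bigoplus_{P \parallel d} \HH^1(L/k,\mu_P(L)).
\end{equation}
So condition $(1)$ of Theorem \ref{thm:main} says that $k^* \cap K^{*d} = k^{*d}$.
If $L/k$ is cyclic and $M \subset L^*$ is a finite subgroup, then the Herbrand quotient
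of $M$ is $1$ \cite[Ch.~VIII, \S4]{Ser79}, that is,
\begin{equation} \label{eqn:Herbrand}
	\# \HH^1(L/k,M) = [M \cap k : \Nm_{L/k}(M)].
\end{equation}
The following lemma takes the place of \cite[\S2.1]{JL16}.

\begin{lemma} \label{lem:one_prime}
	If $\HH^1(K/k,\mu_d) \neq 0$, then there are a prime power $Q \parallel d$ and an
	element $a \in k^* \setminus k^{*d}$ which is a $d$th power in $k(\mu_Q)$.
\end{lemma}
\begin{proof}
	Choose $P = p^n \parallel d$ and a cocycle $c : \Gal(K/k) \to \mu_P$ which is not
	a coboundary. By \eqref{eqn:kernel}, it is enough to find $Q \parallel d$ such that
	$\HH^1(L/k,\mu_P(L)) \neq 0$ for $L = k(\mu_Q)$. Put $E = k(\mu_P)$.
	If $c$ is trivial on $\Gal(K/E)$, then it factors through $\Gal(E/k)$
	and we take $Q = P$.

	Otherwise $c$ restricts to a non-trivial homomorphism $\Gal(K/E) \to \mu_P$.
	Its values lie in $k$, since for $\tau \in \Gal(K/E)$ and $\sigma \in \Gal(K/k)$
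	the identity $c(\sigma\tau) = c(\tau\sigma)$ reads $\sigma(c(\tau)) = c(\tau)$.
	Hence $\mu_P(k) \neq 1$ and $p \mid [K:E]$. As $K$ is the compositum of the
	Galois extensions $E(\mu_Q)/E$ with $Q \parallel d$, one of the fields
	$L = k(\mu_Q)$ satisfies
	$$p \mid [LE:E] = [L : L \cap E].$$
	Here $Q \neq P$ and $p \mid \varphi(Q)$, so $Q$ is odd and $L/k$ is cyclic.
	Every $\zeta \in \mu_P(L)$ lies in $L \cap E$, whence
	$$\Nm_{L/k}(\zeta) = \Nm_{(L \cap E)/k}(\zeta)^{[L : L \cap E]}
	\in \mu_P(k)^p \subsetneq \mu_P(k).$$
	Therefore $\HH^1(L/k,\mu_P(L)) \neq 0$ by \eqref{eqn:Herbrand}.
\end{proof}

\subsection{The lines}
For the surface \eqref{eqn:diagonal} and $i \neq j$, put $c_{ij} = -a_i/a_j$.
Then $c_{ji} = c_{ij}^{-1}$, and for distinct $i,j,l$ we have
\begin{equation} \label{eqn:triangle}
	c_{ij}c_{jl}c_{li} = -1.
\end{equation}
The description of the lines is classical (see e.g.~\cite{BS07}); we include
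a proof for completeness.

\begin{lemma} \label{lem:lines}
	The surface \eqref{eqn:diagonal} contains a line over a field $F \supset k$ if and
	only if $c_{ij}, c_{lm} \in F^{*d}$ for some $i,j,l,m$ with $\{i,j,l,m\} = \{0,1,2,3\}$.
\end{lemma}
\begin{proof}
	If $c_{ij} = s^d$ and $c_{lm} = t^d$, take the line $x_j = sx_i$, $x_m = tx_l$.
	Conversely, after renumbering, a line over $F$ has equations $x_2 = sx_0 + tx_1$ and
	$x_3 = s'x_0 + t'x_1$. Substituting into \eqref{eqn:diagonal} and using $d \geq 3$, we get
	$$a_2s^{d-1}t = -a_3s'^{\,d-1}t', \qquad a_2s^{d-2}t^2 = -a_3s'^{\,d-2}t'^{\,2}.$$
	If $st \neq 0$, these give $t/s = t'/s'$. Then $a_0x_0^d + a_1x_1^d$ is a multiple
	of $(sx_0 + tx_1)^d$, which is absurd. So $st = s't' = 0$. Since both $a_0x_0^d$ and
	$a_1x_1^d$ must cancel, up to exchanging the indices $2$ and $3$ the line is
	$x_2 = sx_0$, $x_3 = t'x_1$, with $s^d = c_{02}$ and $t'^{\,d} = c_{13}$.
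\end{proof}

In particular, for $a,b \in k^*$ the surface
$$S_{a,b}: \quad x_0^d - ax_1^d - bx_2^d + abx_3^d = 0$$
contains a line over $F$ precisely when
\begin{equation} \label{eqn:criterion}
	a \in F^{*d}, \quad \mbox{or} \quad b \in F^{*d}, \quad \mbox{or} \quad
	\{-ab, -a/b\} \subset F^{*d}.
\end{equation}

\section{Positive results}
In this section we show that the conditions of Theorem \ref{thm:main} are sufficient.

\subsection{Three power residues}

\begin{lemma} \label{lem:three}
	Let $t_1,t_2,t_3 \in K^* \setminus K^{*d}$. Suppose that for almost all places $w$
	of $K$, at least one $t_i$ lies in $K_w^{*d}$. Then $t_1t_2t_3 \in K^{*d}$ and $d$ is even.
\end{lemma}
\begin{proof}
	Embed $K$ in $\CC$, choose $\theta_i \in \CC$ with $\theta_i^d = t_i$, and let
	$\Gamma = \Gal(K(\theta_1,\theta_2,\theta_3)/K)$. As $\mu_d \subset K$, the maps
	$\chi_i(\sigma) = \sigma(\theta_i)/\theta_i$ are non-trivial characters of $\Gamma$.
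	By the Chebotarev density theorem, each $\sigma \in \Gamma$ is the Frobenius element of
	infinitely many unramified places $w$. For these, $t_i \in K_w^{*d}$ if and only if
	$\chi_i(\sigma) = 1$. Hence $(1-\chi_1)(1-\chi_2)(1-\chi_3)$ vanishes on $\Gamma$, that is,
	$$1 + \chi_1\chi_2 + \chi_1\chi_3 + \chi_2\chi_3
	= \chi_1 + \chi_2 + \chi_3 + \chi_1\chi_2\chi_3.$$
	The mean value of a character over $\Gamma$ is $1$ if it is trivial and $0$ if not.
	The left-hand side thus has mean at least $1$, which forces $\chi_1\chi_2\chi_3 = 1$.
	So $\theta_1\theta_2\theta_3 \in K$ and $t_1t_2t_3 \in K^{*d}$.

	The same argument applies with $t_1^{-1}$ in place of $t_1$, and dividing gives
	$t_1^2 \in K^{*d}$. So $t_1$ has order $2$ in $K^*/K^{*d}$, and $d$ is even.
\end{proof}

\subsection{Sufficiency of the conditions}

\begin{proposition} \label{prop:positive}
	Assume that $\HH^1(K/k,\mu_d) = 0$. If a surface \eqref{eqn:diagonal} contains a line
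	over almost all completions of $k$ but none over $k$, then $d$ is even and
	$-1 \in k^{*d}$.
\end{proposition}
\begin{proof}
	Call an edge $\{i,j\}$ of the complete graph on $\{0,1,2,3\}$ \emph{trivial} if
	$c_{ij} \in K^{*d}$. By \eqref{eqn:kernel} this is the same as $c_{ij} \in k^{*d}$.
	As there is no line over $k$, Lemma \ref{lem:lines} shows that each of the three pairs
	of opposite edges contains a non-trivial edge. Select a non-trivial edge from each pair
	in any way, and orient it as desired. By Lemma \ref{lem:lines} again, the three
	resulting numbers $c_{ij}$ satisfy the hypothesis of Lemma~\ref{lem:three}.
	So $d$ is even, and their product lies in $K^{*d}$.

	Any two trivial edges meet. Hence the trivial edges either form a triangle or all
	pass through one vertex. In the first case $-1 \in K^{*d}$ by \eqref{eqn:triangle}.
	In the second case, the triangle on the other three vertices consists of non-trivial
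	edges, one from each pair. Selecting these above, we again get $-1 \in K^{*d}$
	from \eqref{eqn:triangle}. Thus $-1 \in k^{*d}$ by \eqref{eqn:kernel}.
\end{proof}

Proposition \ref{prop:positive} gives the ``if'' direction of Theorem \ref{thm:main}.

\section{Existence of counter-examples}
It remains to produce a counter-example whenever one of the two conditions fails.

\subsection{An auxiliary prime}
We first deal with the global lines and the bad places, for both cases at once.

\begin{lemma} \label{lem:prime}
	Let $q$ be a prime divisor of $d$, and suppose that $a \in \OO_k$ is not a $d$th power
	in $k$. Then there is a rational prime $\ell$ such that, with $b = \ell^{d/q}$,
	the surface $S_{a,b}$ contains no line over $k$, but contains a line over $k_v$
	whenever $v$ is archimedean or divides $da\ell$.
\end{lemma}
\begin{proof}
	Put $N = d^3\,|\Nm_{k/\QQ}(a)|$ and let $\theta$ be a $d$th root of $a$.
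	By the Chebotarev density theorem, there is a prime $\ell \nmid N$ which splits
	completely in $k(\mu_N,\theta)$. In particular $\ell \equiv 1 \bmod N$.

	Let $v \mid \ell$. Then $v(\ell) = 1$ and $v(a) = 0$, so $b$ and $-ab$ have valuation
	$d/q$. Hence none of $a$, $b$ and $-ab$ lies in $k^{*d}$, and by \eqref{eqn:criterion}
	there is no line over $k$. On the other hand $a \in k_v^{*d}$, by the choice of $\ell$,
	so there is a line over $k_v$.

	If $v \mid da$, then the rational prime $p$ below $v$ divides $N$, so that
	$|\ell - 1|_p \leq |N|_p < |d|_p^2$. Hensel's lemma, applied to $x^d - \ell$ at $x = 1$,
	gives $\ell \in \QQ_p^{*d}$. Also $\ell \in \RR^{*d}$. So $b \in k_v^{*d}$ if $v$
	divides $da$ or is archimedean, and there is a line over $k_v$.
\end{proof}

\subsection{Necessity of the conditions}

\begin{proposition} \label{prop:negative}
	If condition $(1)$ or condition $(2)$ of Theorem \ref{thm:main} does not hold, then
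	some surface $S_{a,b}$ over $k$ fails the Hasse principle for lines.
\end{proposition}
\begin{proof}
	In each case we specify $a$ and $q$, and take $\ell$ and $b = \ell^{d/q}$ from
	Lemma~\ref{lem:prime}. We then only have to verify \eqref{eqn:criterion} over $k_v$
	for a finite place $v \nmid da\ell$. Let $n$ be the order of the cyclic group $\FF_v^*$,
	where $\FF_v$ is the residue field.

	Suppose that $(1)$ fails. Take $a$ and $Q$ from Lemma \ref{lem:one_prime}, and let $q$
	be the prime dividing $Q$. Multiplying $a$ by a $d$th power, we may assume that
	$a \in \OO_k$. If $Q \mid n$, then $\mu_Q \subset k_v$ by Hensel's lemma,
	so $a \in k_v^{*d}$. If $Q \nmid n$, then $\gcd(d,n)$ divides $d/q$. Hence
	$b = \ell^{d/q}$ is a $d$th power in $\FF_v^*$, and so in $k_v$ by Hensel's lemma.

	Suppose that $(2)$ fails, so that $d$ is even and $-1 \in k^{*d}$. Take $q = 2$ and
	$a = r^{d/2}$, where $r$ is a rational prime which is unramified in $k$. Then
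	$a \notin k^{*d}$, as it has valuation $d/2$ at the places above $r$. One of $r$, $\ell$
	and $r\ell$ is a square in $\FF_v^*$, hence in $k_v$. So one of $a$, $b$ and $ab$ lies
	in $k_v^{*d}$. In the last case, so do $-ab$ and $-a/b = -ab/\ell^d$.
\end{proof}

Propositions \ref{prop:positive} and \ref{prop:negative} together prove
Theorem \ref{thm:main}. \qed

\end{document}
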